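\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ham}[1]{\mathcal{X}_{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1} (#2).}

\begin{document}

\title[Hyperbolic singularities from a radial perturbation]
{Hyperbolic singularities from a radial perturbation of a focus-focus point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an integrable system $F=(J,H)$ on a symplectic $4$-manifold, with $J$
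proper. We give a short proof of the theorem of Dullin and Pelayo that simple
focus-focus points of $F$ can be turned into elliptic-elliptic points, each
attached to a triangle of singular values with one hyperbolic and two elliptic
sides. The proof adds an explicit compactly supported function of the radius to
one of Eliasson's quadratic integrals. It needs no bifurcation theory, and it
finds every singularity of the new system. We also show that $J$ can be left
unchanged exactly when the points concerned are stable equilibria of its flow,
as they always are in a semitoric system.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\Omega)$ be a connected symplectic $4$-manifold. We write $\ham{h}$ for
the vector field with $\Omega(\ham{h},\cdot)=-\dd h$. An \emph{integrable system}
is a smooth map $F=(J,H)\colon M\to\R^2$ whose components Poisson commute and
have independent differentials almost everywhere. Our subject is the following
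question.

\begin{question}
\emph{Can hyperbolic singularities be created by changing $F$ only near a
focus-focus point? Can this be done while keeping $J$?}
\end{question}

Dullin and Pelayo \cite{DP} gave the basic construction. They replace $H$, in an
Eliasson chart, by a normal form for the subcritical Hamiltonian Hopf
bifurcation \cite{vdM}, and they find the singular values from the discriminant
of a cubic. The result is a triangle of singular values, now called a
\emph{flap} \cite{EG}. Hohloch and Palmer \cite{HP21} use this construction to
extend compact Hamiltonian $S^1$-spaces to integrable systems. Flaps in explicit
families are studied in \cite{GH,LFP}.

Here we reprove the main theorem of \cite{DP} by a direct computation. Call a
focus-focus point \emph{simple} if its fiber contains no other critical point.

\begin{theorem}\label{thm:intro}
Let $F=(J,H)$ be an integrable system with $J$ proper, and let $S$ be a finite
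set of simple focus-focus points. Then $F$ can be changed, inside arbitrarily
small balls around the points of $S$, to an integrable system for which each of
these points is elliptic-elliptic. In each ball the singular values form a
triangle with two transversally elliptic sides, one transversally hyperbolic
side and two degenerate cusps. The function $J$ can be kept if and only if every
point of $S$ is a stable equilibrium of $\ham{J}$.
\end{theorem}

Near a focus-focus point one has $F=G(J_1,J_2)$, where $J_1,J_2$ are quadratic
forms on $\R^4$ and $G$ is a local diffeomorphism of the plane. After rescaling,
our new system is
\[
 \wt F=G\bigl(J_1,\,J_2+f(R)\bigr),\qquad R=\tfrac12|v|^2,\quad v\in\R^4,
\]
where $f'(r)$ is a cut-off of $2-r$. The perturbation is made inside $G$, so there
are no higher order terms to remove. Critical points can occur only where
$f'(R)\ge1$, so cutting off where $0\le f'<1$ creates none. What remains is to
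compute a gradient and a $2\times2$ Hessian.

Working with circle invariants in an Eliasson chart is the idea of \cite{DP},
whose spin-oscillator example also adds a function of a single invariant.
Locating relative equilibria on the reduced spaces of a circle action is
classical; see \cite{vdM,HvdM}. What we add is the choice of perturbation and
cut-off, and the criterion for keeping $J$.

\begin{remark}\label{rem:source}
We refer throughout to the March 2015 arXiv version of \cite{DP}. Two points in
it need care. First, Theorem~5.1 there asserts that $J$ can always be kept, while
its proof takes $J=J_1$. The assertion is false without a condition on $J$
(Section~\ref{sec:examples}). We prove it in every case where it is true, and in
the other cases we obtain all its remaining conclusions. Second, the
singularities are computed there for the normal form without a cut-off. The
conclusion about semitoric systems also requires control of the cut-off region,
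which the proof below provides.
\end{remark}

\emph{Structure of the paper.} Sections~\ref{sec:sing} and~\ref{sec:semitoric}
fix terminology and state Eliasson's theorem, the one substantial result that
our proof quotes. Section~\ref{sec:stable} treats stability.
Section~\ref{sec:main} states Theorem~\ref{thm:main}, which contains
Theorem~\ref{thm:intro}. The model is defined in Section~\ref{sec:model} and the
theorem is proved in Section~\ref{sec:proof}. The last two sections give a
complement and the counterexample.

\section{Singularities and Eliasson's normal form}\label{sec:sing}

On $\R^4$ we use $\Omega_0=\dd\xi\wedge\dd x+\dd\eta\wedge\dd y$, the complex
coordinates $z=x+iy$, $w=\xi+i\eta$, and the functions
\[
 J_1=x\eta-y\xi,\qquad J_2=x\xi+y\eta,\qquad\text{so that}\quad J_2+iJ_1=\bar zw.
\]
The flow of $J_1$ is $(e^{it}z,e^{it}w)$, and that of $J_2$ is $(e^tz,e^{-t}w)$.

\subsection{Types of singularities}

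We follow \cite{BF}. Suppose that $\dd_pF=0$. The point $p$ is
\emph{non-degenerate} if the Hessians of $J$ and $H$ span a Cartan subalgebra of
the quadratic forms on $T_pM$. We need two non-degenerate types. The point is
\emph{focus-focus} if, in some linear symplectic coordinates, this span has the
basis $J_1,J_2$. It is \emph{elliptic-elliptic} if the span has the basis
$x^2+\xi^2$, $y^2+\eta^2$.

If $\dd_pF$ has rank one, take a non-zero linear combination of $J$ and $H$ that
is critical at $p$. Its Hessian induces a quadratic form on the plane
$\ker\dd_pF/\operatorname{span}(\ham{J},\ham{H})$. The point is
\emph{transversally elliptic}, \emph{transversally hyperbolic} or
\emph{degenerate} according as the determinant of this form is positive,
negative or zero. When $\dd_pJ\ne0$, one may use the Hessian of $H$ on a surface
through $p$ that lies in a level set of $J$ and is transverse to $\ham{J}$.

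These types do not change when $\Omega$ is multiplied by a positive constant, or
when $F$ is composed with a local diffeomorphism of $\R^2$. Indeed, the second
derivatives of the diffeomorphism contribute only terms that vanish on
$\ker\dd_pF$.

\subsection{The normal form}

The following theorem is due to Eliasson \cite{El}. Complete proofs are in
\cite{VW} and \cite{Ch}.

\begin{theorem}\label{thm:eliasson}
Let $p$ be a focus-focus point of an integrable system $F$. There are a local
symplectomorphism $\Psi\colon(\R^4,0)\to(M,p)$ and a local diffeomorphism
$G=(G_1,G_2)\colon(\R^2,0)\to(\R^2,F(p))$ such that $F\circ\Psi=G(J_1,J_2)$.
\end{theorem}

In particular, $p$ is an isolated critical point.

\section{Semitoric and hyperbolic semitoric systems}\label{sec:semitoric}

\begin{definition}[\cite{PV,DP}]
Let $F=(J,H)$ be an integrable system in which $J$ is proper and generates a
circle action. It is \emph{semitoric} if all its singularities are
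non-degenerate and none has a hyperbolic block. It is \emph{hyperbolic semitoric}
if it has hyperbolic singularities and its degenerate singularities are
isolated.
\end{definition}

Degenerate points come in orbits of the circle action, so ``isolated'' refers to
orbits. The degenerate points constructed in \cite{DP} also form circles.

\section{Focus-focus points and the flow of $J$}\label{sec:stable}

Let $J$ be proper, so that its flow is complete. A critical point $p$ of $J$ is
\emph{stable} if it has arbitrarily small neighborhoods invariant under this
flow. If $J$ generates a circle action, every critical point of $J$ is stable:
take small balls for an invariant metric.

\begin{lemma}\label{lem:stable}
Let $p$ be a focus-focus point of $(J,H)$, and let $G$ be as in
Theorem~\ref{thm:eliasson}.
\begin{itemize}
\item[(a)] If $p$ is stable, then $\partial_2G_1$ vanishes near $0$.
\item[(b)] If $p$ is elliptic-elliptic for some integrable system $(J,H')$, then
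$p$ is stable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the chart, $\ham{J}=\partial_1G_1\,\ham{J_1}+\partial_2G_1\,\ham{J_2}$.
Along a trajectory $c=(J_1,J_2)$ is constant, and so
\[
 |z(t)|=e^{t\,\partial_2G_1(c)}\,|z(0)|.
\]
Take a bounded invariant neighborhood of $0$ in the chart. It contains, for each
small $c\ne0$, a point with $(J_1,J_2)=c$ and $|z|=|w|=\sqrt{|c|}$. The trajectory
of that point is bounded for all $t\in\R$, so $\partial_2G_1(c)=0$. The case
$c=0$ follows by continuity.

(b) This is Dirichlet's stability argument. Some linear combination $K$ of $J$
and $H'$ has a non-degenerate minimum at $p$, and $K$ is conserved by $\ham{J}$.
The components of $p$ in the sets $\{K<K(p)+\delta\}$, $\delta>0$, are the
required neighborhoods.
\end{proof}

\section{Main theorem}\label{sec:main}

The items below are numbered as in \cite[Theorem~5.1]{DP}.

\begin{theorem}\label{thm:main}
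Let $F=(J,H)$ be an integrable system on $(M,\Omega)$ with $J$ proper. Let
$p_1,\dots,p_{m_f}$ be distinct simple focus-focus points of $F$, and let
$0\le k<m_f$. There is an integrable system $\wt F=(\wt J,\wt H)$ on $(M,\Omega)$,
with $\wt J$ proper, which equals $F$ outside arbitrarily small balls
$U_i\ni p_i$, $i>k$, and has the following properties.
\begin{enumerate}
\item If $p_{k+1},\dots,p_{m_f}$ are stable, then $\wt J=J$. In particular this
holds whenever $J$ generates a circle action.
\item The points $p_1,\dots,p_k$ are non-degenerate focus-focus points of $\wt F$.
\item The points $p_{k+1},\dots,p_{m_f}$ are non-degenerate elliptic-elliptic
points of $\wt F$.
\item For each $i>k$, the critical values of $\wt F|_{U_i}$ form a simple closed
curve made of three smooth arcs
$\gamma^i_1,\gamma^i_2,\gamma^i_3\colon[0,1]\to\wt F(M)$. These $m_f-k$ curves are
disjoint. The arcs $\gamma^i_1$ and $\gamma^i_2$ meet transversally at
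$\wt F(p_i)$, and each meets $\gamma^i_3$ tangentially in a cusp. The only
critical point over $\wt F(p_i)$ is $p_i$. Over any other point of the curve the
critical points form a single circle, which is
\begin{itemize}
\item non-degenerate and transversally elliptic over the interiors of
$\gamma^i_1$ and $\gamma^i_2$;
\item non-degenerate and transversally hyperbolic over the interior of
$\gamma^i_3$;
\item degenerate over the two cusps.
\end{itemize}
\item If $F$ is semitoric, then $\wt F$ is hyperbolic semitoric, with exactly
$2(m_f-k)$ degenerate orbits.
\end{enumerate}
The condition in {\rm(1)} is necessary: if some $p_i$ with $i>k$ is not stable,
then no integrable system of the form $(J,H')$ on $(M,\Omega)$ satisfies {\rm(3)}.
\end{theorem}

\section{The radial model}\label{sec:model}

Put $J_3=\frac12(|z|^2-|w|^2)$ and $R=\frac12(|z|^2+|w|^2)$. Then
\[
 R^2=J_1^2+J_2^2+J_3^2 .
\]
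The Hopf map $\pi=(J_1,J_2,J_3)\colon\R^4\setminus\{0\}\to\R^3\setminus\{0\}$ is a
surjective submersion whose fibers are the orbits of $\ham{J_1}$. We regard
$J_1,J_2,J_3$ as coordinates on $\R^3$, where $R$ is the distance to the origin.

Choose a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac32]$ and to
$0$ on $[2,\infty)$, and set
\[
 f(r)=-\int_r^2(2-s)\chi(s)\,\dd s .
\]
Thus $f=0$ on $[2,\infty)$, and
\begin{equation}\label{eq:f}
 f'(r)=2-r\quad\text{for } r\le\tfrac32,\qquad\quad
 0\le f'(r)<1\quad\text{for } r>1 .
\end{equation}
The model is the smooth map
\[
 \Phi=(J_1,u)\colon\R^4\to\R^2,\qquad u=J_2+f(R).
\]
Its components commute, because $u$ is invariant under the flow of $J_1$. It
equals $(J_1,J_2)$ where $R\ge2$. For $0\le r\le2$ we have
$|f(r)|\le\frac12(2-r)^2\le2-r$, and hence
\begin{equation}\label{eq:bound}
 |\Phi|\le R+|f(R)|\le\max(R,2).
\end{equation}
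Finally, by \eqref{eq:f},
\begin{equation}\label{eq:u}
 u=f(0)+J_2+2R-\tfrac12R^2\qquad\text{where } R\le\tfrac32 .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The last assertion of the theorem is Lemma~\ref{lem:stable}(b). For the rest, we
insert $\Phi$ at each $p_i$, $i>k$, and then list its singularities.

\step{1}{Inserting the model}
Fix $i>k$, and take $\Psi$ and $G$ from Theorem~\ref{thm:eliasson} at $p_i$. For
small $\varepsilon>0$ the maps
\[
 \psi(v)=\Psi(\sqrt\varepsilon\,v),\qquad g(c)=G(\varepsilon c)
\]
are diffeomorphisms of $B=\{R<3\}$ and $D=\{|c|<3\}$ onto small neighborhoods
$U_i$ of $p_i$ and $D_i$ of $F(p_i)$. They satisfy
$\psi^*\Omega=\varepsilon\Omega_0$ and $F\circ\psi=g\circ(J_1,J_2)$.

The map $F$ is proper and $p_i$ is an isolated critical point, so the other
critical points have a closed image. By simplicity this image misses $F(p_i)$.
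We may therefore take $\varepsilon$ so small that the sets $D_i$ are disjoint and
$p_i$ is the only critical point of $F$ over $D_i$. As $F(U_i)\subset D_i$, the
balls $U_i$ are disjoint and avoid $p_1,\dots,p_k$.

By \eqref{eq:bound} we have $\Phi(B)\subset D$, so we can define
\[
 \wt F=g\circ\Phi\circ\psi^{-1}\quad\text{on each } U_i,\qquad
 \wt F=F\quad\text{elsewhere}.
\]
On $U_i$ this changes $F$ only within the compact set $\psi(\{R\le2\})$. Hence
$\wt F$ is smooth, $\wt J$ is proper, and (2) holds. The components of $\wt F$
commute because those of $\Phi$ do.

If $p_i$ is stable, then by Lemma~\ref{lem:stable}(a), for small $\varepsilon$,
the first component of $g$ depends only on the first variable. Since $\Phi$ and
$(J_1,J_2)$ have the same first component, $\wt J=J$ on $U_i$. This proves (1).

The critical points of $\wt F$ over $D_i$ are exactly its critical points in
$U_i$. They correspond under $\psi$ to those of $\Phi|_B$, with the same types.
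So it suffices to prove (3) and (4) for $\Phi$.

\step{2}{The origin}
By \eqref{eq:u}, $\dd_0\Phi=0$ and the quadratic parts of the components of $\Phi$
are $J_1$ and
\[
 J_2+2R=(x^2+x\xi+\xi^2)+(y^2+y\eta+\eta^2).
\]
Some matrix in $\mathrm{SL}(2,\R)$ takes the positive definite form
$x^2+x\xi+\xi^2$ to a multiple of $x^2+\xi^2$. Apply it to both $(x,\xi)$ and
$(y,\eta)$. This change is symplectic, preserves the determinant $J_1$, and takes
$J_2+2R$ to a positive multiple of $R$. The span of the Hessians now has the basis
\[
 R+J_1=\tfrac12\bigl((x+\eta)^2+(\xi-y)^2\bigr),\qquad
 R-J_1=\tfrac12\bigl((y+\xi)^2+(\eta-x)^2\bigr).
\]
The coordinates $\frac1{\sqrt2}(x+\eta,\,y+\xi,\,\xi-y,\,\eta-x)$ are symplectic.
Hence the origin is non-degenerate and elliptic-elliptic, which proves (3).

\step{3}{The critical circles}
Away from the origin, $\Phi$ is the submersion $\pi$ followed by the map
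$(J_1,u)$ on $\R^3$. Write $u_a=\partial u/\partial J_a$, and likewise for higher
derivatives. The critical points of $\Phi$ in this region have rank one and are
given by
\[
 u_2=1+f'(R)\frac{J_2}{R}=0,\qquad u_3=f'(R)\frac{J_3}{R}=0 .
\]
Since $f'\ge0$ and $|J_2|\le R$, the first equation forces $J_2<0$ and
$f'(R)\ge1$. Then $R\le1$ by \eqref{eq:f}, and the second equation gives $J_3=0$.
Write
\[
 (J_1,J_2,J_3)=R\,n,\qquad n=(\sin\theta,-\cos\theta,0),\qquad
 |\theta|<\tfrac\pi2 .
\]
The first equation becomes $(2-R)\cos\theta=1$. The critical points other than
the origin therefore form the circles
\begin{equation}\label{eq:circles}
 C_\theta=\pi^{-1}(R\,n),\qquad R=2-\sec\theta,\qquad|\theta|<\tfrac\pi3 .
\end{equation}
Their union has measure zero, so $\wt F$ is an integrable system.

A surface in a level set of $J_1$ and transverse to $\ham{J_1}$ has $(J_2,J_3)$
as local coordinates. Thus the type of $C_\theta$ is determined by the Hessian of
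$u$ in these two variables. On $\R^3$, with $n$ as a column vector,
$\Hess R=\frac1R(I-nn^{T})$ and $\Hess\frac12R^2=I$. So \eqref{eq:u} gives
\begin{equation}\label{eq:hess}
 \Hess u=\tfrac2R\,(I-nn^{T})-I .
\end{equation}
Substituting $2-R=\sec\theta$, we obtain
\[
 \begin{pmatrix}u_{22}&u_{23}\\ u_{23}&u_{33}\end{pmatrix}
 =\frac1R\begin{pmatrix}2\sin^2\theta-R&0\\0&2-R\end{pmatrix}
 =\frac1{R\cos\theta}\begin{pmatrix}1-2\cos^3\theta&0\\0&1\end{pmatrix}.
\]
Define $\theta_0\in(0,\frac\pi3)$ by $\cos^3\theta_0=\frac12$. Then $C_\theta$ is
transversally hyperbolic for $|\theta|<\theta_0$, degenerate for
$|\theta|=\theta_0$, and transversally elliptic for $\theta_0<|\theta|<\frac\pi3$.

\step{4}{The triangle}
By \eqref{eq:u} and \eqref{eq:circles}, the value of $\Phi$ on $C_\theta$ is
\[
 \gamma(\theta)=\bigl(2\sin\theta-\tan\theta,\;
 f(0)+3-2\cos\theta-\tfrac12\sec^2\theta\bigr).
\]
This curve is smooth on $[-\frac\pi3,\frac\pi3]$. It satisfies
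$\gamma(\pm\frac\pi3)=(0,f(0))=\Phi(0)$ and
\begin{equation}\label{eq:velocity}
 \gamma'(\theta)=\frac{2\cos^3\theta-1}{\cos^2\theta}\,(1,\tan\theta).
\end{equation}
Cut it at $\pm\theta_0$ into three arcs (Figure~\ref{fig:triangle}). By
\eqref{eq:velocity}, each arc is a graph over the first coordinate, with slope
$\tan\theta$. The two elliptic arcs reach $\Phi(0)$ with slopes $\pm\sqrt3$, so
they meet transversally. At $\pm\theta_0$ the velocity reverses while the slope
is continuous. There an elliptic arc meets the hyperbolic arc tangentially, in a
cusp.

It remains to check that the closed curve is simple. For $|\theta|<\frac\pi3$ the
first coordinate $R\sin\theta$ has the sign of $\theta$, so by symmetry we need
only consider $\theta\ge0$. The pieces $\gamma([0,\theta_0])$ and
$\gamma([\theta_0,\frac\pi3])$ are graphs over the same interval, with the same
right endpoint. Away from that endpoint the first has slope less than
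$\tan\theta_0$ and the second has slope greater than $\tan\theta_0$. Hence they
meet nowhere else.

The three arcs of $g\circ\gamma$, reparametrized by $[0,1]$, now give (4). If $F$
is semitoric, then $\wt J=J$ by (1), and $\wt F$ has no degenerate points outside
the $U_i$. Each $U_i$ contains hyperbolic points and exactly two degenerate
orbits, $\psi(C_{\pm\theta_0})$. This proves (5). \qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5,samples=60,variable=\t]
\draw[thick,domain=37.467:60]
 plot ({2*sin(\t)-tan(\t)},{3-2*cos(\t)-0.5/(cos(\t)*cos(\t))});
\draw[thick,domain=-60:-37.467]
 plot ({2*sin(\t)-tan(\t)},{3-2*cos(\t)-0.5/(cos(\t)*cos(\t))});
\draw[thick,dashed,domain=-37.467:37.467]
 plot ({2*sin(\t)-tan(\t)},{3-2*cos(\t)-0.5/(cos(\t)*cos(\t))});
\fill (0,0) circle (0.008) node[below]{\small elliptic-elliptic};
\fill (0.4502,0.6189) circle (0.008) node[right]{\small degenerate};
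\fill (-0.4502,0.6189) circle (0.008) node[left]{\small degenerate};
\node at (0,0.58) {\small hyperbolic};
\node[right] at (0.2,0.26) {\small elliptic};
\node[left] at (-0.2,0.26) {\small elliptic};
\end{tikzpicture}
\caption{The critical values of $\Phi$.}
\label{fig:triangle}
\end{figure}

\section{Extensions}

The model also identifies the degenerate orbits. Consider a rank one point with
$\dd J\ne0$ and $\dd H=\kappa\,\dd J$. It is \emph{parabolic}
\cite[Definition~2.1]{BGK} if three conditions hold there: the Hessian of $H$ on
the level set of $J$ has rank one, the third differential of this restriction is
not zero on the kernel of that Hessian, and $\Hess(H-\kappa J)$ has rank three.
These conditions involve only $3$-jets. They are preserved by any change of
coordinates in the target that keeps $\dd J\ne0$ \cite[Remark~2.2]{BGK}.

\begin{proposition}
If $p_i$ is stable, the two degenerate orbits in $U_i$ are parabolic.
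\end{proposition}

\begin{proof}
The first component of $g$ depends only on the first variable, so it suffices to
treat $\Phi$. At $\theta=\pm\theta_0$, formula \eqref{eq:hess} gives
$u_{22}=u_{23}=u_{13}=0$, $u_{33}>0$ and $u_{12}=2\sin\theta\cos\theta/R\ne0$. The
Hessian in $(J_2,J_3)$ thus has rank one, with kernel the $J_2$-axis, and the full
Hessian has determinant $-u_{12}^2u_{33}\ne0$. Finally, \eqref{eq:u} gives
$u_{222}=-6J_1^2J_2/R^5\ne0$.
\end{proof}

So if $F$ is semitoric with an effective circle action, $\wt F$ is
\emph{hypersemitoric} in the sense of \cite{HP21}: all its degenerate points are
parabolic.

\section{Examples}\label{sec:examples}

Hohloch and Palmer \cite{HP18} construct a semitoric system $(J,H)$ on
$S^2\times S^2$ with exactly two focus-focus points, both simple.
Theorem~\ref{thm:main} turns one or both of them into elliptic-elliptic points
with flaps, keeping $J$.

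Now exchange the two components. The system $(H,J)$ has the same two simple
focus-focus points, and $H$ is proper by compactness. It therefore satisfies the
hypotheses of \cite[Theorem~5.1]{DP} with $m_f=2$ and $k=1$. At either point, write
$(J,H)\circ\Psi=G(J_1,J_2)$. Lemma~\ref{lem:stable}(a) gives $\partial_2G_1(0)=0$,
so $\partial_2G_2(0)\ne0$ because $G$ is a local diffeomorphism. By the same lemma
applied to $(H,J)$, neither point is stable for the flow of $H$. By part (b),
neither is elliptic-elliptic for any integrable system with first component $H$.
This is the counterexample announced in Remark~\ref{rem:source}.

\end{document}
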